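\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newcommand{\mbr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\qedbox}{\hspace{\stretch{1}}$\Box$\medskip}

\begin{document}

\title{Final time blow-up profiles for the exponential reaction-diffusion equation by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Pulkkinen determines the final time profile of a type I blow-up solution of $u_t=\Delta u+e^u$ from the tail of its nonconstant selfsimilar profile. We give a short proof based on one explicit supersolution and one explicit subsolution. No semigroup, energy or gradient estimates are needed. The two comparison functions also handle the power nonlinearity.
\end{abstract}

\section{Introduction}

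This note concerns the problem
\begin{equation}\label{eq}
\left\{
\begin{array}{lll}
u_t=\Delta u+f(u), & \quad x\in B_R, & t>0,\\
u=0, & \quad x\in\partial B_R, & t>0,\\
u(x,0)=u_0(x)\ge 0, & \quad x\in B_R, &
\end{array}
\right.
\end{equation}
where $B_R=\{x\in\mbr^N:|x|<R\}$, $N\ge1$, $u_0\in C^1(\ol{B}_R)$, and the principal case is $f(u)=e^u$. Throughout, $u$ is a solution that blows up at a finite time $T$. For $0<t<T$ it is classical and nonnegative. When $f(u)=e^u$, the blow-up is of type I if $\log(T-t)+\|u(\cdot,t)\|_\infty$ stays bounded. We use only the upper bound, which we write as
\begin{equation}\label{typeI}
e^{u(x,t)}\le\frac{M}{T-t}\qquad\text{in } B_R\times(0,T).
\end{equation}

A function $\varphi$ is the selfsimilar blow-up profile of $u$ at the origin if
\begin{equation}\label{conv}
w(y,t):=\log(T-t)+u(y\sqrt{T-t},t)\to\varphi(y)\qquad\text{as } t\uparrow T,
\end{equation}
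locally uniformly in $y\in\mbr^N$. The profiles of interest here satisfy
\begin{equation}\label{tail}
\lim_{|y|\to\infty}\big(\varphi(y)+2\log|y|\big)=C_\alpha
\end{equation}
for some $C_\alpha\in\mbr$, traditionally indexed by $\alpha=\varphi(0)$. For $3\le N\le 9$, the profile equation $\Delta\varphi-\frac y2\cdot\nabla\varphi+e^\varphi-1=0$ has infinitely many radial solutions of this kind, see \cite{ET}. Fila and Pulkkinen \cite{FP} showed that, in these dimensions, (\ref{conv})--(\ref{tail}) hold for radially nonincreasing solutions that continue past $T$ as $L^1$-solutions.

The convergence (\ref{conv}) describes $u$ only where $|x|=O(\sqrt{T-t})$. The main theorem of Pulkkinen's paper \cite[Theorem 3]{P} says that it nevertheless determines the singularity at $t=T$.

\begin{theo}\label{main}
Let $u$ solve (\ref{eq}) with $f(u)=e^u$, and suppose that (\ref{typeI}), (\ref{conv}) and (\ref{tail}) hold. Then $u(x,T)=\lim_{t\uparrow T}u(x,t)$ exists for all small $x\neq0$, and
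$$
\lim_{x\to0}\big(u(x,T)+2\log|x|\big)=C_\alpha .
$$
\end{theo}

Our purpose is to prove this theorem in an elementary way. As in \cite{P}, no symmetry or monotonicity is required of $u$. We also make no use of the restriction $3\le N\le9$, of the profile equation, or of any symmetry of $\varphi$.

The corresponding statement for the power nonlinearity is the following. It is due to Matano and Merle \cite{MM} for radial solutions, and it is stated without symmetry in \cite[Theorem 5]{P}, where the proof is omitted.

\begin{theo}\label{power}
Let $u$ solve (\ref{eq}) with $f(u)=u^p$, $p>1$, and put $\beta=1/(p-1)$. Suppose that $u^{p-1}\le M/(T-t)$ in $B_R\times(0,T)$, that
$$
w(y,t):=(T-t)^{\beta}u(y\sqrt{T-t},t)\to\varphi(y)\qquad\text{as } t\uparrow T,
$$
locally uniformly in $y$, and that $|y|^{2\beta}\varphi(y)\to C_\alpha\in(0,\infty)$ as $|y|\to\infty$. Then $u(x,T)$ exists for all small $x\ne0$, and $|x|^{2\beta}u(x,T)\to C_\alpha$ as $x\to0$.
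\end{theo}

The proof of Theorem \ref{main} in \cite{P} linearizes the equation around $\varphi$. Extending estimates of Vel\'azquez \cite{Ve}, it establishes smoothing properties of the semigroup generated by $\Delta-\frac y2\cdot\nabla+e^\varphi$ in Gaussian norms with moving centers. These are then combined with a gradient bound in a continuation argument. The method of \cite{MM} rests on energy estimates and on a priori bounds for radial solutions.

We begin instead with a familiar step: rescale around a point $x\ne0$, and follow the solution from a time at which $T-t$ is a small multiple of $|x|^2$. For constant selfsimilar profiles, rescalings of this kind are used in \cite{HV,Ve} and \cite[Section 6.3]{MZ}. The difficulty is to control the rescaled solution up to the final time, since the bound (\ref{typeI}) on the reaction term is not integrable. The usual tool is a criterion excluding blow-up, such as that of Giga and Kohn \cite{GK}; see \cite{FII} for a recent nondegeneracy theorem that covers $e^u$. Such a criterion gives boundedness, and a further argument is needed to identify the constant.

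Here a single supersolution, built from $|x|^2/\sqrt{T-t}$, gives boundedness and the sharp upper constant together. The idea of combining the type I bound with a supersolution for a truncated nonlinearity is borrowed from work on small diffusion problems by Yagisita \cite{Y}, Fujishima \cite{F}, and Fujishima and Ishige \cite{FI}. A quadratic function whose coefficient grows as $t\uparrow T$ also serves to localize a gradient estimate in \cite[Lemma 2.1]{FII}. For the lower bound we discard the reaction term, as is done for constant selfsimilar profiles in \cite{S}, and use an explicit subsolution of the heat equation outside a paraboloid. Our contribution is the choice of these two functions, and the observation that they suffice. None of the blow-up results cited above is used in the proofs.

Section 2 contains the two comparison estimates. Theorem \ref{main} is deduced from them in Section 3, and Section 4 gives the changes needed for Theorem \ref{power}.

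\section{Comparison estimates}

We use the comparison principle in the following standard form. Let $Q\subset\mbr^N\times(t_0,t_1)$ be open and bounded. Let $F(t,v)$ be Lipschitz in $v\in\mbr$, uniformly for $t\in[t_0,t']$, for each $t'<t_1$. Suppose that $v,V\in C^{2,1}(Q)$ are continuous on $\ol Q\cap\{t<t_1\}$ and satisfy
$$
v_t-\Delta v\le F(t,v),\qquad V_t-\Delta V\ge F(t,V)\qquad\text{in } Q.
$$
If $v\le V$ on $\partial Q\cap\{t<t_1\}$, then $v\le V$ in $Q$. (Indeed, if $k$ exceeds the Lipschitz constant, then $e^{-kt}(v-V)$ cannot have a positive maximum on $\ol Q\cap\{t\le t'\}$.)

The first proposition says that, under a type I bound, an upper bound that holds on a ball shortly before the final time is almost preserved at the center. From now on $K=4N+2$.

\begin{pro}\label{upper}
Given $a\in\mbr$ and $M,r>0$, there is $\delta_0=\delta_0(a,M,r,N)\in(0,1]$ with the following property. If $0<\delta\le\delta_0$ and $v=v(z,s)$ is a classical solution of $v_s=\Delta v+e^v$ on $\ol B_r\times[-\delta,0)$ with
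$$
e^{v}\le \frac{M}{|s|}\qquad\text{and}\qquad v(\cdot,-\delta)\le a,
$$
then $v(0,s)\le a+K\sqrt\delta$ for all $s\in[-\delta,0)$.
\end{pro}

\emph{Proof.} Choose $\delta_0\le1$ so small that
\begin{equation}\label{delta0}
e^{a+2M+K}\le\frac1{\sqrt{|s|}}\quad\text{and}\quad
\log\frac M{|s|}\le a+\frac{r^2}{\sqrt{|s|}}\qquad\text{for } 0<|s|\le\delta_0 .
\end{equation}
On $\ol B_r\times[-\delta,0)$ define
\begin{equation}\label{H}
h=\frac{|z|^2}{\sqrt{|s|}},\qquad H=h+K\big(\sqrt\delta-\sqrt{|s|}\big).
\end{equation}
Then $h\le H\le h+K$ and, because $K/2-2N=1$,
\begin{equation}\label{Heq}
H_s-\Delta H=\frac{h}{2|s|}+\frac1{\sqrt{|s|}} .
\end{equation}
Let $V=a+H$. Where $h\ge2M$, the first term on the right of (\ref{Heq}) is at least $M/|s|$. Where $h<2M$, we have $V\le a+2M+K$, so the second term is at least $e^V$ by (\ref{delta0}). In both cases
$$
V_s-\Delta V\ge F(s,V):=\min\Big\{e^V,\frac M{|s|}\Big\}.
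$$
The function $F(s,\cdot)$ has Lipschitz constant $M/|s|$, and $v_s-\Delta v=F(s,v)$ by hypothesis. Moreover, $v\le a\le V$ at $s=-\delta$, and $v\le\log(M/|s|)\le V$ on $|z|=r$ by (\ref{delta0}). Hence $v\le V$ throughout, and we set $z=0$. \qedbox

The second proposition carries a lower bound from a paraboloid to its exterior. It uses the polynomial
$$
q=q(x,t)=|x|^2-2N(T-t),
$$
which solves the heat equation.

\begin{pro}\label{lower}
Let $u\ge0$ be continuous on $\ol B_R\times(0,T)$ and satisfy $u_t\ge\Delta u$ classically in $B_R\times(0,T)$. Let $L>\sqrt{2N}$ and $t_0\in(0,T)$ be such that $L\sqrt{T-t_0}<R$, and let $g\in C^2(0,\infty)$ be convex and nonincreasing. If
$$
u\ge g(q)\qquad\text{for } |x|=L\sqrt{T-t},\quad t_0\le t<T,
$$
then there is a constant $A\ge0$ such that
$$
u(x,t)\ge g(|x|^2)-A|x|^2\quad\text{in } Q=\{(x,t):L\sqrt{T-t}<|x|<R,\ t_0<t<T\}.
$$
\end{pro}

\emph{Proof.} On $\ol Q\cap\{t<T\}$ we have $0<q\le|x|^2$. Put
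$$
q_0=(L^2-2N)(T-t_0),\qquad A=|g(q_0)|/q_0,\qquad U=g(q)-Aq .
$$
Since $q_t=\Delta q$, we get $U_t-\Delta U=-g''(q)|\nabla q|^2\le0$. On the paraboloid, $U\le u$ by hypothesis. On the parts of $\partial Q$ where $t=t_0$ or $|x|=R$, we have $q\ge q_0$, and so $U\le g(q_0)-Aq_0\le0\le u$. Thus $u\ge U$ in $Q$. Finally, $U\ge g(|x|^2)-A|x|^2$ because $q\le|x|^2$. \qedbox

\section{The final time blow-up profile}

\emph{Proof of Theorem \ref{main}.} Fix $\eps>0$.

We start with the upper bound. Let $a=C_\alpha+3\eps$, and define $r\in(0,1)$ by $-2\log(1-r)=\eps$. Take $\delta_0$ from Proposition \ref{upper}. By (\ref{tail}), we can fix $\delta\in(0,\delta_0]$ so small that $K\sqrt\delta\le\eps$ and
\begin{equation}\label{phiup}
\varphi(y)-\log\delta\le C_\alpha+\eps-2\log\big(\sqrt\delta\,|y|\big)\le C_\alpha+2\eps
\qquad\text{for } |y|\ge\frac{1-r}{\sqrt\delta}.
\end{equation}
For $0<|x|<\min\{R/2,\sqrt T\}$, the function
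$$
v(z,s)=u\big(x+|x|z,\,T+|x|^2s\big)+2\log|x|,\qquad (z,s)\in\ol B_r\times[-\delta,0),
$$
solves $v_s=\Delta v+e^v$, and $e^v\le M/|s|$ by (\ref{typeI}). Its initial values are
$$
v(z,-\delta)=w\big(y,T-\delta|x|^2\big)-\log\delta,\qquad\text{where } y=\frac1{\sqrt\delta}\Big(\frac x{|x|}+z\Big).
$$
The point $y$ lies in the compact annulus $1-r\le\sqrt\delta\,|y|\le1+r$, which does not depend on $x$. By (\ref{conv}) and (\ref{phiup}), there is therefore $\rho>0$ such that $v(\cdot,-\delta)\le a$ on $\ol B_r$ whenever $0<|x|<\rho$. Proposition \ref{upper} gives
\begin{equation}\label{up}
u(x,t)+2\log|x|\le C_\alpha+4\eps\qquad\text{for } 0<|x|<\rho,\quad T-\delta|x|^2\le t<T.
\end{equation}

Next we check that $u(x,T)$ exists. By (\ref{up}) and $u\ge0$, each $x$ with $0<|x|<\rho$ is the center of a ball $B$ such that $u$ and $u_t-\Delta u=e^u$ are bounded on $B\times(t_1,T)$ for some $t_1<T$. The interior H\"older estimate \cite[Chapter III, Theorem 10.1]{LSU} states that a function with these two bounds is uniformly H\"older continuous on $B'\times(t_2,T)$, for any $B'\Subset B$ and $t_2\in(t_1,T)$. So $u(x,t)$ has a finite limit as $t\uparrow T$.

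For the lower bound, use (\ref{tail}) to fix $L>\sqrt{2N}$ so large that
$$
\varphi(y)+\log(L^2-2N)\ge C_\alpha-\eps\qquad\text{for } |y|=L.
$$
By (\ref{conv}), there is $t_0\in(0,T)$ with $L\sqrt{T-t_0}<R$ such that $w(y,t)\ge\varphi(y)-\eps$ for $|y|=L$ and $t_0\le t<T$. For such $(y,t)$ and $x=y\sqrt{T-t}$, we have $q=(L^2-2N)(T-t)$, and hence
$$
u(x,t)+\log q=w(y,t)+\log(L^2-2N)\ge C_\alpha-2\eps .
$$
Apply Proposition \ref{lower} with $g(q)=C_\alpha-2\eps-\log q$, and let $t\uparrow T$. Together with (\ref{up}), this yields
$$
C_\alpha-2\eps-A|x|^2\le u(x,T)+2\log|x|\le C_\alpha+4\eps\qquad\text{for } 0<|x|<\rho,
$$
with $A$ independent of $x$. Letting first $x\to0$ and then $\eps\to0$ completes the proof. \qedbox

\section{Revisiting the power nonlinearity}

In this section $\beta$, $w$ and $\varphi$ are as in Theorem \ref{power}. Proposition \ref{lower} applies as it stands. In Proposition \ref{upper}, the supersolution $a+H$ is replaced by $ae^H$.

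\begin{pro}\label{upperp}
Given $a,M,r>0$, there is $\delta_0=\delta_0(a,M,r,N,p)\in(0,1]$ with the following property. If $0<\delta\le\delta_0$ and $v\ge0$ is a classical solution of $v_s=\Delta v+v^p$ on $\ol B_r\times[-\delta,0)$ with $v^{p-1}\le M/|s|$ and $v(\cdot,-\delta)\le a$, then $v(0,s)\le ae^{K\sqrt\delta}$ for all $s\in[-\delta,0)$.
\end{pro}

\emph{Proof.} Choose $\delta_0\le 1/256$ such that
$$
\big(ae^{4M+K}\big)^{p-1}\le\frac1{\sqrt{|s|}}\quad\text{and}\quad
\Big(\frac M{|s|}\Big)^{\beta}\le ae^{r^2/\sqrt{|s|}}\qquad\text{for } 0<|s|\le\delta_0 .
$$
Let $V=ae^H$, with $h$ and $H$ as in (\ref{H}). Since $\sqrt{|s|}\le1/16$, we have $|\nabla H|^2=4h/\sqrt{|s|}\le h/(4|s|)$. Thus (\ref{Heq}) gives
$$
V_s-\Delta V\ge V\Big(\frac h{4|s|}+\frac1{\sqrt{|s|}}\Big)\ge F(s,V):=V\min\Big\{|V|^{p-1},\frac M{|s|}\Big\},
$$
where the second inequality follows by separating the cases $h\ge4M$ and $h<4M$. The function $F(s,\cdot)$ has Lipschitz constant $pM/|s|$, and $v_s-\Delta v=F(s,v)$. Also $v\le V$ at $s=-\delta$ and on $|z|=r$. Hence $v\le V$, and we set $z=0$. \qedbox

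\emph{Proof of Theorem \ref{power}.} Fix $\eps>0$, let $a=C_\alpha e^{3\eps}$, and define $r\in(0,1)$ by $(1-r)^{-2\beta}=e^\eps$. With $\delta_0$ from Proposition \ref{upperp}, fix $\delta\in(0,\delta_0]$ so small that $K\sqrt\delta\le\eps$ and $\delta^{-\beta}\varphi(y)\le C_\alpha e^{2\eps}$ for $\sqrt\delta\,|y|\ge1-r$. For small $x\neq0$, the function
$$
v(z,s)=|x|^{2\beta}u\big(x+|x|z,\,T+|x|^2s\big)
$$
solves $v_s=\Delta v+v^p$ on $\ol B_r\times[-\delta,0)$ and satisfies $v^{p-1}\le M/|s|$. With $y$ as in Section 3, we have $v(z,-\delta)=\delta^{-\beta}w(y,T-\delta|x|^2)$, which is at most $a$ on $\ol B_r$ once $|x|$ is below some $\rho>0$. Proposition \ref{upperp} gives
$$
|x|^{2\beta}u(x,t)\le C_\alpha e^{4\eps}\qquad\text{for } 0<|x|<\rho,\quad T-\delta|x|^2\le t<T.
$$
The interior H\"older estimate again shows that $u(x,T)$ exists for these $x$.

On $|x|=L\sqrt{T-t}$ we have $q^\beta u=(L^2-2N)^\beta w(y,t)$ with $|y|=L$. This is at least $C_\alpha e^{-2\eps}$ for $t_0\le t<T$, provided that we first take $L$ large and then $t_0$ close to $T$. Proposition \ref{lower} with $g(q)=C_\alpha e^{-2\eps}q^{-\beta}$ now leads to
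$$
C_\alpha e^{-2\eps}-A|x|^{2+2\beta}\le|x|^{2\beta}u(x,T)\le C_\alpha e^{4\eps}\qquad\text{for } 0<|x|<\rho.
$$
It remains to let $x\to0$ and then $\eps\to0$. \qedbox

\end{document}
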